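\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\EXP}{\mathbf{EXP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Counting the affine parameters of real Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, asymptotically, how many affine parameters can be introduced into an arbitrary real Hadamard matrix. First, we prove that every real Hadamard matrix of order $N\geq12$ admits an affine orbit with at least $N/2+\log_2\log_2N$ parameters. This improves the bound $N/2+1$ of Sz\"oll\H{o}si. Second, we show that the main term is optimal: there is a constant $c>0$ such that, for every large power of two $N$, some real Hadamard matrix of order $N$ admits no affine orbit with more than $N/2+N^{1-c}$ parameters. These matrices come from a random construction based on Kerdock's mutually unbiased bases.
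\end{abstract}

\maketitle

\section{Introduction}

Parametric families of complex Hadamard matrices are usually found by varying the phases of a known matrix. Tadej and \.Zyczkowski \cite{TZ} studied the affine families, in which the phases vary linearly, and asked whether a real Hadamard matrix can be isolated. Sz\"oll\H{o}si \cite[Theorem 3.5]{Sz} answered this by showing that every real Hadamard matrix of order $N\geq12$ admits an affine orbit with $N/2+1$ parameters. One parameter comes from each of $N/2$ pairs of columns, and one from a pair of rows.

More is known for particular matrices. Goyeneche \cite{Go} observed that several pairs of rows can be used together with pairs of columns, and enlarged the families of orders $8$ and $12$ in this way. Lampio, Sz\"oll\H{o}si and \"Osterg\aa rd \cite{LSO} found a $10$-parameter family stemming from $H_{12}$. Iterating Di\c{t}\u{a}'s construction \cite{Di} gives $\frac N2\log_2N-N+1$ parameters for the Sylvester matrices. However, we know of no earlier bound, valid for all real Hadamard matrices, in which the surplus over $N/2$ is unbounded. In the other direction the standard tool is the defect. It equals $(N-1)(N-2)/2$ for every real Hadamard matrix (see \cite{Ba}), and so it cannot decide whether $N/2$ is close to the truth.

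In this paper we treat both directions. Theorem \ref{lower} and its corollary give $N/2+\log_2\log_2N$ parameters for every real Hadamard matrix of order $N\geq 12$. Theorem \ref{upper}, which takes most of the work, gives real Hadamard matrices with at most $N/2+N^{1-c}$ parameters in \emph{any} affine orbit. Thus the constant $1/2$ in Sz\"oll\H{o}si's theorem is the best possible. We do not determine the exact size of the second-order term.

\section{Preliminaries}

A complex Hadamard matrix of order $N$ has unimodular entries and orthogonal rows. It is dephased if its first row and column consist of $1$'s. We write $\circ$ for the entrywise product and $\EXP$ for the entrywise exponential. Throughout, $H$ is a real Hadamard matrix of order $N$.

\begin{definition}
A real matrix $R$ is admissible if $H\circ\EXP(\ii tR)$ is Hadamard for all real $t$. The matrices of the form $[x_i+y_j]$ are called trivial. We denote by $a(H)$ the largest dimension of a linear space of admissible matrices containing no nonzero trivial matrix.
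\end{definition}

Adding a trivial matrix to $R$ only multiplies the rows and columns of $H\circ\EXP(\ii tR)$ by phases. Hence we may require the matrices in our space to have zero first row and column, which shows that $a(H)$ is the largest number of parameters in a dephased affine orbit of $H$ in the sense of \cite{Sz,TZ}. Alternatively, we may require all their row and column sums to vanish.

\begin{definition}
For a pair of rows $p=\{i,k\}$ and a pair of columns $q=\{j,l\}$ put $T_{pq}=H_{ij}H_{il}H_{kj}H_{kl}$. The two pairs are compatible if $T_{pq}=1$. A matching is a set of disjoint pairs.
\end{definition}

Put $f_p(j)=H_{ij}H_{kj}$ and $g_q(i)=H_{ij}H_{il}$. Let $R_p$ have both rows in $p$ equal to $f_p$, let $R_q$ have both columns in $q$ equal to $g_q$, and let all their other entries be zero. The next lemma is the parametrizing method of \cite{Sz,Go}.

\begin{lemma}\label{pairs}
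Let $\cP$ be a matching of rows and $\cQ$ a matching of columns, with every $p\in\cP$ compatible with every $q\in\cQ$. Then every matrix $\sum_p s_pR_p+\sum_q t_qR_q$ is admissible.
\end{lemma}

\begin{proof}
Suppose that the entrywise ratio $f$ of two rows of a complex Hadamard matrix is $\pm1$-valued. Multiplying both rows entrywise by $e^{\ii sf}$ amounts to acting on them by the unitary matrix $\left[\begin{smallmatrix}\cos s&\ii\sin s\\ \ii\sin s&\cos s\end{smallmatrix}\right]$, so the matrix remains Hadamard. The same holds for columns. Apply this first to the pairs in $\cQ$. By compatibility $g_q$ is constant on each $p\in\cP$, so the ratio of the rows in $p$ is still $f_p$. Now apply it to the pairs in $\cP$.
\end{proof}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\|\cdot\|_s$ for the entrywise $\ell^s$ norm. Subscripts $I,J$ denote restriction to index sets, and $e_i$ are the standard unit vectors. Constants $C$ and implied constants are absolute, and $X\lesssim Y$ means $X\leq C(\log N)^CY$.

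Let $U=H/\sqrt N$. To an admissible $R$ we attach the matrices
\[
M=R\circ U,\qquad S=MU^T,\qquad \tilde S=U^TSU,\qquad Q=R\circ R\circ U .
\]
Transposing $H$ and $R$ interchanges the roles of $S$ and $\tilde S$. By analytic continuation,
\begin{equation}\label{orth}
\bigl(U\circ\EXP(\lambda R)\bigr)\bigl(U\circ\EXP(-\lambda R)\bigr)^T=\mathrm{Id}
\end{equation}
for all real $\lambda$. The coefficients of $\lambda$ and $\lambda^2$ give
\begin{equation}\label{second}
S=S^T,\qquad QU^T+UQ^T=2S^2 .
\end{equation}
We call $R$ \emph{normalized} if $\|R\|_2^2=N$. Then $\|S\|_2=1$ and $\|Q\|_1=\sqrt N$, and \eqref{second} implies
\begin{gather}
\|Q\|_2^2=2\|S^2\|_2^2-\tr(QU^TQU^T)\leq 2+\|Q\|_1^2/N=3,\label{Qnorm}\\
\|Sz\|^2=z^TQU^Tz\leq\sqrt N\,\|z\|_\infty\|U^Tz\|_\infty\quad\text{for all }z.\label{Sz}
\end{gather}

\section{Introducing further parameters into real Hadamard matrices}

We now look for many pairs of rows which are compatible with a \emph{perfect} matching of the columns. A matching $\cP$ of rows divides the columns into at most $2^{|\cP|}$ \emph{classes}, according to the values of the functions $f_p$, $p\in\cP$. Two columns form a pair compatible with all $p\in\cP$ exactly when they lie in the same class.

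\begin{lemma}\label{even}
If $r\geq2$, $N\geq4$ and $N>2^{2^{r-1}-r}+2r-2$, then there is a matching of $r$ pairs of rows all of whose classes have even size.
\end{lemma}

\begin{proof}
Put $\phi_p=(1-f_p)/2$. By inclusion--exclusion it suffices that
\begin{equation}\label{parity}
\sum_j\prod_{p\in P}\phi_p(j)\equiv0\pmod2
\end{equation}
for all $P\subseteq\cP$. This is automatic for $|P|\leq2$. Indeed, the sums are $N$ and $N/2$ for $|P|=0,1$. For distinct rows $a,b,c,d$ we have $\phi_{\{c,d\}}\equiv\phi_{\{a,c\}}+\phi_{\{a,d\}}$, and each term on the right has inner product $N/4$ with $\phi_{\{a,b\}}$.

Suppose that we have found a suitable $\cP$ with $s$ pairs, $2\leq s<r$. To each unused row $i$ assign the parities of the sums
\[
\sum_j\frac{1-H_{ij}}2\prod_{p\in P}\phi_p(j),\qquad P\subseteq\cP,\quad |P|\geq2 .
\]
There are $2^s-s-1$ such sums, and $N-2s>2^{2^s-s-1}$. Hence two unused rows receive the same parities. Adding this pair to $\cP$ preserves \eqref{parity}.
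\end{proof}

\begin{theorem}\label{lower}
Let $r\geq2$, and let $H$ be a real Hadamard matrix of order
\[
N>\max\bigl\{2^{r+1},\ 2^{2^{r-1}-r}+2r-2\bigr\}.
\]
Then $H$ admits an $\left(\frac N2+r\right)$-parameter affine orbit.
\end{theorem}

\begin{proof}
Take $\cP$ from Lemma \ref{even}, and let $F$ be the set of unused rows. Since $|F|=N-2r>N/2$, no function $g_q$ is constant on $F$.

As $N>2^{r+1}$, some class contains four columns $j_1,\dots,j_4$. Match all the other columns within their classes, and let $q'$ be one of the resulting pairs. The functions $g_{\{j_1,j_2\}}$ and $g_{\{j_1,j_3\}}$ cannot both equal $\pm g_{q'}$ on $F$, since their product is $g_{\{j_2,j_3\}}$. We can therefore complete a perfect matching $\cQ$ within the classes so that the functions $g_q$, $q\in\cQ$, do not all agree up to sign on $F$.

By Lemma \ref{pairs} it remains to show that $\sum s_pR_p+\sum t_qR_q=[x_i+y_j]$ forces all the coefficients to vanish. For $i\in F$ and $j\in q$ this equation reads $t_qg_q(i)=x_i+y_j$. If $x$ were not constant on $F$, then every $g_q$ would be a nonconstant affine function of $x$ there, and all of them would agree up to sign. So $x$ is constant on $F$. It follows that every $t_q$ is zero and that $y$ is constant. Then each $s_pf_p$ is constant, so $s_p=0$.
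\end{proof}

\begin{corollary}\label{loglog}
Every real Hadamard matrix of order $N\geq12$ satisfies $a(H)\geq\frac N2+\log_2\log_2N$.
\end{corollary}

\begin{proof}
Take the largest $r\geq2$ allowed in Theorem \ref{lower}. Since $r+1$ is not allowed, $N\leq\max\{2^{r+2},2^{2^r-r-1}+2r\}\leq2^{2^r}$.
\end{proof}

\begin{rem}
The theorem gives $r=2,3,4,5$ from the orders $12$, $20$, $36$ and $2060$ onwards, respectively.
\end{rem}

\section{Bounding the number of parameters}

In this section we show that four properties of $H$ force $a(H)$ to be close to $N/2$. From now on $N$ is sufficiently large, and
\[
\delta=N^{-1/200},\qquad \eta=\delta^{1/1000}.
\]

\begin{definition}
We call $H$ pseudorandom if both $H$ and $H^T$ have the following properties.
\begin{itemize}
\item[(P1)] $\bigl|\sum_jH_{aj}H_{bj}H_{cj}H_{dj}\bigr|\leq\delta N$ for any four distinct rows $a,b,c,d$.
\item[(P2)] If $\tau\geq\delta$, $|I|,|J|\leq\tau N$ and $|I||J|\leq N/\delta$, then $\|U_{I,J}\|\leq\tau^{1/4}\log N$.
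\item[(P3)] If a real matrix $A$ satisfies $\|A\|_1\leq\sqrt N$, $\|A\|_2\leq2$ and $\|A\|\leq1/(\delta\sqrt N)$, then $|\tr(AU^TAU^T)|\leq\delta$.
\item[(P4)] If $\cP$ and $\cQ$ are matchings of rows and of columns, each with at least $\delta N$ pairs, then at least $|\cP||\cQ|/\log^3N$ of the couples $(p,q)\in\cP\times\cQ$ are incompatible.
\end{itemize}
\end{definition}

The plan is to show that the large entries of $S$ and $\tilde S$ lie on two matchings, that one of these matchings is small, and that few parameters are left once those entries are set to zero. The first lemma holds for every $H$.

\begin{lemma}\label{sup}
Every admissible $R$ satisfies $\|R\|_\infty\leq C\|Q\|_2^{1/2}\log N$. In particular, $\|R\|_\infty\lesssim1$ if $R$ is normalized.
\end{lemma}

\begin{proof}
By homogeneity assume that $\|Q\|_2=0.01$. Then $\|M\|^2\leq\|S^2\|_2\leq0.01$ by \eqref{second}, and the set $\Omega$ of positions where $|R_{ij}|>1$ has at most $\|R\|_4^4=10^{-4}N$ elements. Put
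\[
E_\pm(\lambda)=U\circ\EXP(\pm\lambda R)-U\mp\lambda M .
\]
It suffices to show that $\|E_\pm(1)\|_2<0.1$, since then $e^{|R_{ij}|}-1-|R_{ij}|\leq\sqrt N$ for all $i,j$. If this fails, then, after replacing $R$ by $-R$ if necessary, we have $\|E_-\|_2\leq\|E_+\|_2=0.1$ for some $\lambda\in(0,1]$. By \eqref{orth},
\[
\|E_++UE_-^TU\|_2=\|(\lambda M+E_+)(-\lambda M+E_-)^T\|_2\leq0.04 .
\]
Since $|e^x-1-x|\leq x^2$ for $|x|\leq1$, the parts of $E_\pm$ outside $\Omega$ have $\ell^2$ norm at most $\|Q\|_2=0.01$. The part of $E_-$ on $\Omega$ contributes at most $0.1\sqrt{|\Omega|}/N$ to each entry of $UE_-^TU$, hence at most $10^{-5}$ to its $\ell^2$ norm on $\Omega$. Altogether $\|E_+\|_2\leq0.01+0.04+0.01+10^{-5}$, a contradiction.
\end{proof}

In the next three lemmas $H$ is pseudorandom, and $R$ is admissible and normalized. Note that $U^TSe_i$ is the $i$th row of $M$, so that
\begin{equation}\label{flat}
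\|U^TSe_i\|_\infty\lesssim N^{-1/2}.
\end{equation}

\begin{lemma}\label{spread}
Let $\delta\leq\varepsilon\leq1$. If $\|x\|\leq1$ and $\|x\|_\infty,\|U^Tx\|_\infty\leq\varepsilon$, then $\|Sx\|\lesssim\varepsilon^{1/8}$.
\end{lemma}

\begin{proof}
For $\|z\|\leq1$ and $\theta>0$, let $J$ be the set where $|(U^Tz)_j|>\theta$. Then $|J|\leq\theta^{-2}$, and by \eqref{Qnorm} and the equality in \eqref{Sz},
\begin{equation}\label{split}
\|Sz\|^2\leq\sqrt N\,\theta\|z\|_\infty+2\|(U^Tz)_J\| .
\end{equation}
Let $I$ be the set where $|x_i|>(\varepsilon N)^{-1/2}$, so that $|I|\leq\varepsilon N$. Split $x_I$ into $O(\log N)$ pieces $z$, each with its nonzero entries in a range $a/2<|z_i|\leq a$, where $a\leq\varepsilon$. For such a piece take $\theta=\varepsilon^{1/4}/(a\sqrt N)$. Its support has at most $4/a^2$ elements, while $|J|\leq a^2\varepsilon^{-1/2}N\leq\varepsilon N$. The product of the two sizes is at most $N/\delta$. So (P2) and \eqref{split} give $\|Sz\|^2\lesssim\varepsilon^{1/4}$.

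For the remaining piece $z=x-x_I$ take $\theta=\varepsilon^{3/4}$. Now $|J|\leq\varepsilon^{-3/2}$, and (P2) gives
\[
\|(U^Tz)_J\|\leq\varepsilon|J|^{1/2}+\|U_{I,J}\|\lesssim\varepsilon^{1/4}.
\]
Again $\|Sz\|^2\lesssim\varepsilon^{1/4}$, and the triangle inequality completes the proof.
\end{proof}

\begin{lemma}\label{one}
For distinct $i,k,l$ we have $|S_{ik}S_{il}|\leq\eta^{13}$.
\end{lemma}

\begin{proof}
We estimate $\sigma=\frac1N\sum_jR_{ij}^2H_{kj}H_{lj}$ in two ways. First let $y_j=H_{ij}H_{kj}H_{lj}/\sqrt N$ and $z=Uy$. Then $\|z\|_\infty\leq\delta$ by (P1), and $\|Sz\|^2\leq\delta$ by \eqref{Sz}. Using \eqref{second},
\[
|\sigma|=|e_i^TQU^Tz|=\bigl|2\ip{Se_i}{Sz}-z^TQU^Te_i\bigr|\leq2\delta^{1/2}+\delta .
\]

Next let $v=Se_i$ and $\theta=\delta^{1/4}$, and let $I$ be the set where $|v_a|>\theta$. We may assume that $k,l\in I$, since otherwise $|v_kv_l|\leq\theta$. As $\|v_I\|_1\leq1/\theta$, it follows from \eqref{flat} that $x=v-v_I$ satisfies the hypotheses of Lemma \ref{spread} with $\varepsilon=\theta$. Thus $\|x\|^2=\ip{Sx}{e_i}\lesssim\theta^{1/8}$. We have $R_{ij}H_{ij}=\sum_av_aH_{aj}$, so the Cauchy--Schwarz inequality and (P1) give
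\begin{align*}
\sigma&=\frac1N\sum_j\Bigl(\sum_{a\in I}v_aH_{aj}\Bigr)^2H_{kj}H_{lj}+O(\|x\|)\\
&=2v_kv_l+O(\delta\theta^{-2})+O(\|x\|).
\end{align*}
Hence $|v_kv_l|\lesssim\delta^{1/64}$, which suffices because $1/64>13/1000$.
\end{proof}

\begin{lemma}\label{rest}
If $\|S\|_\infty,\|\tilde S\|_\infty\leq\eta$, then $\|R\|_\infty^2\lesssim\eta^{1/2400}$.
\end{lemma}

\begin{proof}
Lemma \ref{spread} applied to $x=Se_i$ gives $\|Se_i\|^2=\ip{Sx}{e_i}\lesssim\eta^{1/8}$. Thus $\|Se_i\|\leq\eta^{1/17}$ for all $i$, and by transposition $\|SUe_j\|\leq\eta^{1/17}$ for all $j$. Consequently, for every unit vector $z$ the lemma applies to $x=Sz$ with $\varepsilon=\eta^{1/17}$, and $\|Sz\|^2=\ip{Sx}{z}\lesssim\eta^{1/136}$. Putting $\tau=\eta^{1/300}$, we obtain $\|S\|\leq\tau$, and hence $\|S^2\|_2\leq\tau$.

Let $\mu_i=\frac1N\sum_jR_{ij}^2=\|Se_i\|^2$, so that $\mu_i\leq\tau^2$ and $\sum\mu_i=1$. Let $I$ be the set of rows with $\mu_i>1/(\tau N)$. For every row $i$ put
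\[
I_i=\{k\in I:\mu_k\geq\mu_i\},\qquad J_i=\{j:R_{ij}^2>\tau\}.
\]
Then $|I_i|\leq\min\{\tau N,1/\mu_i\}$ and $|J_i|\leq N\mu_i/\tau\leq\tau N$, so (P2) applies to these sets. Outside $J_i$, the $i$th row $Q_i$ of $Q$ has squared norm at most $\tau\mu_i$. Therefore $Z=QU^T$ satisfies
\[
\sum_i\sum_{k\in I_i}Z_{ik}^2\lesssim\sum_i\bigl(\tau^{1/2}\|Q_i\|^2+\tau\mu_i\bigr)\lesssim\tau^{1/2}.
\]
If $i\in I$ and $k\notin I_i$, then $i\in I_k$. Since $\|Z+Z^T\|_2\leq2\tau$ by \eqref{second}, we conclude that
\[
\sum_{i\in I}\|Q_i\|^2=\sum_{i\in I}\sum_kZ_{ik}^2\lesssim\tau^{1/2}.
\]
The same holds for the analogous set of columns. Let $A$ be obtained from $Q$ by replacing these rows and columns by zeros. Then $\|Q-A\|_2\lesssim\tau^{1/4}$. Every row and column of $A$ has $\ell^1$ norm at most $1/(\tau\sqrt N)$, so $\|A\|\leq1/(\tau\sqrt N)$ by Schur's test. Now (P3) and \eqref{Qnorm} give $\|Q\|_2^2\lesssim\tau^{1/4}$, and Lemma \ref{sup} finishes the proof.
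\end{proof}

\begin{proposition}\label{bound}
If $H$ is pseudorandom, then $a(H)\leq\frac N2+N^{1-c}$, where $c=10^{-9}$.
\end{proposition}

\begin{proof}
Let $V$ be a space of admissible matrices with zero row and column sums. For $R\in V$ both $S$ and $\tilde S$ have zero diagonal. Let $\cP$ be the set of pairs $\{i,k\}$ such that $|S_{ik}|\geq\eta$ for some normalized $R\in V$, and define $\cQ$ in the same way from $\tilde S$.

\textbf{STEP 1.} \emph{$\cP$ and $\cQ$ are matchings.} If two linear functionals on a Euclidean space have norm at least $\eta$, then both have modulus at least $\eta/\sqrt2$ at some unit vector. So two intersecting pairs would contradict Lemma \ref{one}.

\textbf{STEP 2.} \emph{One of them has $\lesssim\eta^{1/2}N$ pairs.} Order each pair, writing $p=(i,k)$ and $q=(j,l)$. Choose normalized $R^p,R^q\in V$ with $s_p=S^p_{ik}\geq\eta$ and $t_q=\tilde S^q_{jl}\geq\eta$, and write
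\[
S^pe_i=s_pe_k+\xi_p,\qquad \tilde S^qe_j=t_qe_l+\zeta_q .
\]
Lemma \ref{one} gives $\|\xi_p\|_\infty\leq\eta^{12}$, so $\|S^p\xi_p\|\lesssim\eta^6$ by \eqref{Sz} and \eqref{flat}. As $\|\xi_p\|^2=\ip{S^p\xi_p}{e_i}$, we get $\|\xi_p\|\lesssim\eta^3$. Likewise $\|\zeta_q\|\lesssim\eta^3$.

Polarize \eqref{second} at $R^p,R^q$, multiply by $U$ on the right, and take the entry $(i,j)$. The result is
\begin{multline}\label{polar}
\frac{M^p_{ij}M^q_{ij}}{U_{ij}}+\sum_{a,b}U_{ib}M^p_{ab}\,U_{aj}R^q_{ab}\\
=\ip{S^pe_i}{U\tilde S^qe_j}+\ip{S^qe_i}{S^pUe_j}.
\end{multline}
We multiply this by $NU_{kl}$, sum over $p\in\cP$ and $q\in\cQ$, and treat the four terms in turn. Since $\cP$ and $\cQ$ are matchings and $U$ is orthogonal, any vectors $F_p,G_q$ satisfy
\begin{equation}\label{bilinear}
\Bigl|\sum_{p,q}U_{kl}\ip{F_p}{G_q}\Bigr|^2\leq\sum_p\|F_p\|^2\sum_q\|G_q\|^2 .
\end{equation}

In the first term, $M^p_{ij}=s_pU_{kj}+(U^T\xi_p)_j$ and $M^q_{ij}=t_qU_{il}+(U\zeta_q)_i$. As arrays indexed by $(p,q)$, the two main parts have $\ell^2$ norm at most $\sqrt N$, and the two error parts have $\ell^2$ norm $\lesssim\eta^3\sqrt N$. So this term contributes $\sum s_pt_qT_{pq}$, with an error $\lesssim\eta^3N^2$.

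The second term is the inner product of a vector of norm $N^{-1/2}$ depending only on $p$ with a unit vector depending only on $q$. By \eqref{bilinear} it contributes $O(N^{3/2})$.

The third term is $\ip{s_pe_k+\xi_p}{U(t_qe_l+\zeta_q)}$. By \eqref{bilinear} it contributes $\sum s_pt_q$, with an error $\lesssim\eta^3N^2$.

The fourth term contributes $O(N^{3/2})$, because $\sum_{p,q}\|S^qe_i\|^2\leq N$ and $\sum_{p,q}\|S^pUe_j\|^2\leq N$.

Hence $\sum s_pt_q(1-T_{pq})\lesssim\eta^3N^2$, and the number of incompatible couples is $\lesssim\eta N^2$. By (P4), either one of the matchings has fewer than $\delta N$ pairs, or $|\cP||\cQ|\lesssim\eta N^2$. This proves the claim.

\textbf{STEP 3.} Let $V'\subseteq V$ be defined by the equations $S_{ik}=0$ for $\{i,k\}\in\cP$ and $\tilde S_{jl}=0$ for $\{j,l\}\in\cQ$. Lemma \ref{rest} applies to every normalized element of $V'$. The entry $R_{ij}$ is therefore a functional on $(V',\|\cdot\|_2)$ of squared norm $\lesssim\eta^{1/2400}/N$. These $N^2$ squared norms add up to $\dim V'$, so $\dim V'\lesssim\eta^{1/2400}N$. Finally,
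\[
\dim V\leq\frac N2+\min\{|\cP|,|\cQ|\}+\dim V'\leq\frac N2+N^{1-c}.\qedhere
\]
\end{proof}

\section{Constructing real Hadamard matrices from mutually unbiased bases}

It remains to produce pseudorandom matrices. First we recall the quaternary form of the Kerdock code \cite{HKCSS} and the real mutually unbiased bases that it defines \cite{CCKS}, including the short proofs.

Let $\F$ be the field with $2^t$ elements, where $t$ is odd, and put $m=2^{t+1}$. In this section $\tr$ of a field element is its absolute trace. Fix a basis of $\F$ over $\F_2$ that is orthonormal for the form $\tr(xy)$; such a basis exists by \cite{SL}. If $\wt(x)$ is the number of nonzero coordinates of $x$, then
\begin{equation}\label{wt}
\wt(x)+\wt(y)\equiv\wt(x+y)+2\tr(xy)\pmod4 .
\end{equation}
We identify the complex functions on $\F$ with $\mathbb R^m$, using the inner product $\ip uv=2^{-t}\,\mathrm{Re}\sum_xu(x)\overline{v(x)}$. Let $\cK$ be the set of the $m^2$ unit vectors
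\[
x\mapsto\ii^{\,c+\wt(ax)+2\tr(bx)},\qquad a,b\in\F,\quad c\in\mathbb Z_4 .
\]
We call $a$ the \emph{label} of the vector. By \eqref{wt} and the identity $\tr(y^2)=\tr(y)$, the set $\cK$ is a group under pointwise multiplication, and the label is a homomorphism.

\begin{lemma}\label{kerdock}
The vectors with a given label form an orthonormal basis together with its negative. Vectors with different labels have inner product $\pm m^{-1/2}$. If $w$ is uniformly distributed in $\cK$, then $\E\ip wz^4=O(\|z\|^4/m^2)$ for all $z\in\mathbb R^m$, and for $u_1,\dots,u_4\in\cK$,
\begin{multline}\label{four}
m^2\,\E\prod_{s=1}^4\ip w{u_s}=\ip{u_1}{u_2}\ip{u_3}{u_4}+\ip{u_1}{u_3}\ip{u_2}{u_4}\\
+\ip{u_1}{u_4}\ip{u_2}{u_3}+O(1/m).
\end{multline}
\end{lemma}

\begin{proof}
The first claim is the orthogonality of characters. If $a\neq0$, then the sum of the values of the vector is $\ii^c$ times a product of $t$ factors $1\pm\ii$. As $t$ is odd, its real part is $\pm2^{(t-1)/2}$, which gives the second claim.

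Each monomial of degree four in the $w(x)$ and their conjugates is a character of $\cK$. So its mean is $1$ if it is trivial, and $0$ otherwise. Varying $c$, we see that a trivial one has $0$, $2$ or $4$ conjugated factors. Varying $b$, we see that its arguments satisfy $x_1+x_2=x_3+x_4$. Now vary $a$ and use \eqref{wt}. For $w(x_1)w(x_2)\overline{w(x_3)w(x_4)}$ we get $x_1x_2=x_3x_4$, so $\{x_1,x_2\}=\{x_3,x_4\}$. For $w(x_1)w(x_2)w(x_3)w(x_4)$ we get $(x_1+x_2)^2+x_1x_2+x_3x_4=0$. This says that $y^2+yz+z^2=0$ for $y=x_1+x_3$ and $z=x_2+x_3$. As $t$ is odd, it forces all four arguments to be equal.

Thus the moments of degree four are those of independent uniform fourth roots of unity. For such variables and arbitrary vectors $u_s$, expanding the product gives \eqref{four} with the error term $O\bigl(m^{-2}\sum_x\prod_s|u_s(x)|\bigr)$. This implies both remaining claims.
\end{proof}

Fix an orthonormal basis for each label, and regard it also as the orthogonal matrix with these columns. Let $\Gamma$ be the group of orthogonal maps $v(x)\mapsto\kappa(x)v(\gamma x)$, where $\kappa\in\cK$ and $\gamma\in\F\setminus\{0\}$. It acts transitively on $\cK$ and permutes the bases up to signs.

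The following construction combines the block construction of McNulty and Weigert \cite[Section 3]{MW} with a matrix-valued version of Di\c{t}\u{a}'s phases \cite{Di}.

\begin{construction}\label{con}
Let $F$ and $G$ be real Hadamard matrices of orders $n_1$ and $n_2$, and put $n=n_1n_2$ and $N=nm$. Let $\alpha=(\alpha_1,\alpha_2)$ and $\beta=(\beta_1,\beta_2)$ run over $\{1,\dots,n_1\}\times\{1,\dots,n_2\}$. Choose bases $\cB_\alpha$, $\cB'_\beta$ and elements $X_{\alpha_1\beta_2}\in\Gamma$, all uniformly and independently. Let $U$ be the matrix with the $m\times m$ blocks
\[
U_{\alpha\beta}=n^{-1/2}F_{\alpha_1\beta_1}G_{\alpha_2\beta_2}\,\cB_\alpha^TX_{\alpha_1\beta_2}\cB'_\beta ,
\]
and let $H=\sqrt N\,U$.
\end{construction}

Summing first over $\beta_1$ and then over $\beta_2$ shows that $U$ is orthogonal. The matrix $U^T$ arises from the same construction, with $F,G$ replaced by $G^T,F^T$. From now on we assume that
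\begin{equation}\label{sizes}
N^{1/20}\leq n_1,n_2\leq4N^{1/20},
\end{equation}
so $n$ and $m$ have the orders of magnitude $\delta^{-20}$ and $\delta^{-180}$.

With probability $1-O(n^3/m)$, for every $\alpha$ the basis $\cB_\alpha$ and the $n$ bases $X_{\alpha_1\beta_2}\cB'_\beta$ have $n+1$ different labels. In that case $H$ is a real Hadamard matrix.

To verify (P1)--(P3), we fix all the $X_{\alpha_1\beta_2}$ and $\cB'_\beta$ so that, for each $\alpha$, the $n$ bases $X_{\alpha_1\beta_2}\cB'_\beta$ have different labels. Only $D=\mathrm{diag}(\cB_\alpha)$ remains random, and $U=D^TW$ for a fixed orthogonal matrix $W$. For any matrix $Z$ with $N$ rows, let $Z_\alpha$ be its $\alpha$th block of $m$ rows, and let $z_{\alpha j}$ be the $j$th column of $Z_\alpha$.

Call $(\alpha,u)$, with $u\in\cK$, \emph{allowed} if $u$ has none of these $n$ labels. Call $D$ allowed if all its basis vectors are. There are at most $N^2$ allowed pairs, and for each of them the row $u^TW_\alpha$ has entries $\pm N^{-1/2}$. Let $\phi_Z(\alpha,u,j)=\ip u{z_{\alpha j}}$, defined for allowed $(\alpha,u)$.

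The next lemma uses Maurey's sampling argument, familiar from work on restricted isometries \cite{RV}.

\begin{lemma}\label{sample}
Let $\theta>0$, and let $\mathcal Z$ be a fixed set of $N\times d$ matrices, $d\leq N$, satisfying $\max_\alpha\|Z_\alpha\|_2^2\leq\Lambda$ and $\sum_{\alpha,j}\|z_{\alpha j}\|^4\leq\Lambda'$. Suppose that all the $\phi_Z$ lie in the convex hull of a set of at most $2N^3$ functions bounded by $\theta/\delta^2$. Then, outside an event of probability at most $N^{-3}$, the following holds. If $D$ is allowed, then for every $Z\in\mathcal Z$ we can write $D^TZ=E+E'$ with
\[
\|E\|_\infty\leq2\theta,\qquad\|E'\|_2^2\leq\frac{C\Lambda'}{m\theta^2}+\frac{\Lambda}{\delta^5}.
\]
\end{lemma}

\begin{proof}
Sample from the convex combination representing $\phi_Z$. By Hoeffding's inequality, $\phi_Z$ is uniformly within $\theta/2$ of an average of $\lceil C\delta^{-4}\log N\rceil$ of the given functions. There are at most $\exp(\delta^{-5}/2)$ such averages. Hence there is a subset of $\mathcal Z$ of at most this size such that every $Z\in\mathcal Z$ has a representative $Z'$ in it with $\|\phi_Z-\phi_{Z'}\|_\infty\leq\theta$.

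Fix a representative $Z'$, and let $Y_\alpha$ be the sum of the squares of those entries of $\cB_\alpha^TZ'_\alpha$ whose modulus exceeds $\theta$. These variables are independent and lie in $[0,\Lambda]$. By Lemma \ref{kerdock}, $\sum\E Y_\alpha=O(\Lambda'/(m\theta^2))$. Since $e^x\leq1+2x$ on $[0,1]$, Markov's inequality for $\exp(\sum Y_\alpha/\Lambda)$ gives
\[
\sum Y_\alpha\leq2\sum\E Y_\alpha+\Lambda\delta^{-5}
\]
outside an event of probability at most $\exp(-\delta^{-5})$. Take the union of these events over all the representatives, and let $E'$ consist of the entries of $D^TZ'$ of modulus greater than $\theta$.
\end{proof}

\begin{proposition}\label{random}
Under \eqref{sizes}, Construction \ref{con} gives a pseudorandom real Hadamard matrix with probability tending to $1$.
\end{proposition}

\begin{proof}
We check the four properties in turn. Each statement obtained for $H$ also holds for $H^T$, by the symmetry of the construction.

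\textbf{(P1)} Consider four distinct columns, given by vectors of the bases $\cB'_\beta$. For a given $\alpha$, let $v_1,\dots,v_4$ be the images of these vectors under the corresponding maps $X_{\alpha_1\beta_2}$. Their pairwise inner products have modulus at most $m^{-1/2}$. The sum in (P1), divided by $N$, is $\frac1n\sum_\alpha\pm\psi_\alpha$ with fixed signs, where
\[
\psi_\alpha=m\sum_{u\in\cB_\alpha}\prod_{s=1}^4\ip u{v_s}.
\]
We always have $|\psi_\alpha|\leq1$, because only one term survives if $\cB_\alpha$ shares its label with some $v_s$. The $\psi_\alpha$ are independent, and their means are $O(1/m)$ by \eqref{four}. By Hoeffding's inequality the bound fails with probability at most $2e^{-n\delta^2/8}$. This is $o(N^{-4})$, so it holds for all quadruples with probability $1-o(1)$.

\textbf{(P2)} By symmetry it suffices to treat $|I|=r\geq s=|J|\geq1$ with $rs\leq N/\delta$. Let $\mathcal Z$ consist of the vectors $Wy$, where $y$ is a unit vector with at most $s$ nonzero entries. The block $(Wy)_\alpha$ is $n^{-1/2}$ times a combination, with coefficients $\pm y_j$, of at most $s$ unit vectors whose pairwise inner products have modulus at most $m^{-1/2}$. So we may take
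\[
\Lambda=\Lambda'=\frac{1+s/\sqrt m}n=O\bigl((n\delta)^{-1/2}\bigr)=O(\delta^9).
\]
Since $\|y\|_1\leq\sqrt s$, each $\phi_{Wy}$ is a convex combination of the $2N$ functions $\pm\sqrt s\,\phi_{We_j}$, which are bounded by $\sqrt{s/N}$. Apply Lemma \ref{sample} with $\theta^2=\max\{\delta^4s/N,\,(rN)^{-1/2}\}$. We have
\[
r\theta^2\leq\delta^3+(r/N)^{1/2},\qquad \frac{\Lambda'}{m\theta^2}\leq(r/N)^{1/2}+\delta^{-4}m^{-1/2}.
\]
Therefore $\|(Uy)_I\|^2=O(\delta^3+(r/N)^{1/2})$ for all such $y$ and $I$. A union bound over $r$ and $s$ gives (P2).

\textbf{(P3)} Let $\mathcal Z$ consist of the matrices $WA^TD'^TW$, where $A$ is as in (P3) and $D'$ is any allowed choice of bases. For $D'=D$ we have $D^TZ=UA^TU$. Since $\|Z\|=\|A\|$ and $\|Z\|_2=\|A\|_2$, we may take $\Lambda=1/(n\delta^2)$ and $\Lambda'=4/(N\delta^2)$. As $\|A\|_1\leq\sqrt N$, each $\phi_Z$ is a convex combination of the functions
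\[
(\alpha,u,j)\mapsto\pm\sqrt N\,(u^TW_\alpha)_{j'}(u'^TW_{\alpha'})_j ,
\]
indexed by a sign, a column $j'$ and an allowed pair $(\alpha',u')$. These functions are bounded by $N^{-1/2}$. Lemma \ref{sample} with $\theta=\delta^2/\sqrt N$ gives $UA^TU=E+E'$ with $\|E'\|_2^2=O(\delta^{13})$. Hence
\[
|\tr(AU^TAU^T)|=\Bigl|\sum_{i,j}A_{ij}(UA^TU)_{ij}\Bigr|\leq2\delta^2+2\|E'\|_2\leq\delta .
\]

\textbf{(P4)} This time we fix the bases and use the randomness of the $X_{\alpha_1\beta_2}$. We may assume that the $\cB_\alpha$ have different labels, and that so do the $\cB'_\beta$. Call $\alpha_1$ the \emph{type} of a row and $\beta_2$ the type of a column. Let $p$ be a pair of rows, with basis vectors $u\neq\pm u'$, and let $q$ be a pair of columns, with basis vectors $v\neq\pm v'$. We claim that the four entries of $H$ in $p\times q$ are $\pm1$ with product $1$ with probability at most $2/3$.

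\textbf{CASE 1:} The rows have different types, and so do the columns. Replacing one of the four maps $X$ involved by $-X$ changes the sign of the product, so the probability is at most $1/2$.

\textbf{CASE 2:} The rows have different types and the columns have the same type, or vice versa. Say the former holds. One of the maps $X$ enters only through the factor $m\ip wv\ip w{v'}$, where $w=X^{-1}u$ is uniform in $\cK$. This factor has mean $\ip v{v'}=O(m^{-1/2})$ and modulus at most $\sqrt m$, and it equals $\pm1$ with probability $1-O(1/m)$. So it takes each of the values $\pm1$ with probability $1/2+o(1)$.

\textbf{CASE 3:} The rows have the same type, and so do the columns. The signs coming from $F$ and $G$ cancel, and only one map $X$ is involved, say with parameters $\kappa,\gamma$. Put $w=\bar u\cdot Xv$, $d=\bar uu'$ and $e(x)=v(\gamma x)\overline{v'(\gamma x)}$. Then $d,e\neq\pm1$, the vector $w$ is uniform and independent of $\gamma$, and the product is
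\[
T=m^2\ip w1\ip wd\ip we\ip w{de}.
\]
By \eqref{four}, its mean over $w$ is $\ip1{de}\ip de+O(1/m)$, which is $O(m^{-1/2})$ unless $e=\pm d$. If $d$ is constant and $e=\pm d$, then $d=\pm\ii$ and this mean is $-1+O(1/m)$. If $d$ is not constant, then $e=\pm d$ for at most one $\gamma$, because dilation multiplies the parameters $a,b$ by $\gamma$. Thus $\E T\leq o(1)$.

The four entries are all $\pm1$ with probability $1-O(1/m)$. When they are not, $T=0$ unless $\pm w\in\{1,d,e,de\}$. This has probability $O(m^{-2})$, and then $|T|\leq m$. The claim follows.

Now let $k=\lceil20\log N\rceil$. Take $k$ pairs of rows, no two of which share a type, and $k$ such pairs of columns. The $k^2$ events in the claim involve disjoint sets of maps $X$, so they are independent. Since $N^{4k}(2/3)^{k^2}\to0$, with probability $1-o(1)$ there is no such configuration in which all $k^2$ couples are compatible.

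Suppose that $\cP,\cQ$ violate (P4), and sample $k$ pairs independently from each. Two samples from $\cP$ share a type with probability at most $2/(\delta n_1)$, and similarly for $\cQ$. Some couple is incompatible with probability at most $k^2/\log^3N$. So with probability $1-o(1)$ the sample is one of the configurations just excluded, a contradiction.
\end{proof}

We can now prove the upper bound.

\begin{theorem}\label{upper}
Let $N=2^kN_0$ be sufficiently large, where $N_0\leq N^{1/20}$ is the order of a real Hadamard matrix (for example $N_0=1$). Then there is a real Hadamard matrix of order $N$ all of whose affine orbits have at most $\frac N2+N^{1-c}$ parameters, where $c=10^{-9}$.
\end{theorem}

\begin{proof}
Choose $n_1$ to be $N_0$ times a power of two, and $n_2$ to be a power of two, so that \eqref{sizes} holds and $m=N/(n_1n_2)$ is a power of four. Real Hadamard matrices of orders $n_1$ and $n_2$ exist by doubling. Now apply Propositions \ref{random} and \ref{bound}.
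\end{proof}

Together with Corollary \ref{loglog} this gives

\begin{corollary}
For the orders $N$ in Theorem \ref{upper}, in particular for all large powers of two,
\[
\frac N2+\log_2\log_2N\leq\min_Ha(H)\leq\frac N2+N^{1-c},
\]
where the minimum is taken over the real Hadamard matrices of order $N$.
\end{corollary}

Thus every real Hadamard matrix of large order has unboundedly many more than $N/2$ affine parameters, but no general theorem can guarantee $(\frac12+\varepsilon)N$ of them. We have not tried to optimize $c$. It remains open whether $\log\log N$ is the true order of the surplus, and whether non-affine families can always do substantially better than affine ones.

\end{document}
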